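# When does the modular class of a Poisson–Nijenhuis manifold vanish?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damianou and Fernandes proved that, when the Nijenhuis tensor is invertible, the modular vector field of a Poisson–Nijenhuis manifold is bi-Hamiltonian and belongs to a two-sided hierarchy. We replace invertibility by a weaker spectral condition and prove that it is necessary and sufficient for symplectic structures and for all real-analytic structures. On compact manifolds of either kind, the same condition characterizes the vanishing of the modular class. On a symplectic manifold of dimension $2n$, a hierarchy that extends $n$ steps backwards extends indefinitely, and $n$ is optimal. Examples show that the hypotheses cannot be dropped.

## 1. Introduction

Manifolds are connected and without boundary. Bivectors are identified with maps $T^*M\to TM$.

A *Poisson–Nijenhuis (PN) manifold* $(M,\pi,N)$ consists of a Poisson bivector $\pi$ and a $(1,1)$-tensor $N$ with zero Nijenhuis torsion, such that $N\pi=\pi N^*$ and
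$$[\alpha,\beta]_{N\pi}=[N^*\alpha,\beta]_\pi+[\alpha,N^*\beta]_\pi-N^*[\alpha,\beta]_\pi ,\tag{1}$$
where $[\alpha,\beta]_\pi=\mathcal L_{\pi\alpha}\beta-i_{\pi\beta}\,d\alpha$. If $\pi$ is symplectic, this amounts to saying that $N\pi$ is a Poisson bivector compatible with $\pi$ [KM1]. Put
$$\pi_k=N^k\pi,\qquad \tau=\operatorname{tr}N,\qquad \chi(t)=\det(t-N),\qquad h_j=-\frac1{2j}\operatorname{tr}N^j\quad(j\ge1).$$
For $j\ge1$ these functions satisfy the classical Lenard relations
$$\pi_1\,dh_j=\pi\,dh_{j+1}.\tag{2}$$

### Previous results

Let $X^k_\mu$ be the modular vector field of $\pi_k$ with respect to a positive density $\mu$. Damianou and Fernandes [DF] showed that $X_N=X^1_\mu-NX^0_\mu$ equals $\pi\,dh_1$. Its Poisson cohomology class $\theta_1\in H^1_{\pi_1}(M)$ is the *modular class* of the PN manifold. It vanishes exactly when $X_N$ is bi-Hamiltonian. Their main theorem is the following.

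> **Theorem [DF].** If $N$ is invertible, then (2) holds for all $j\in\mathbb Z$, with $h_0=-\frac12\log|\det N|$ and $h_j=-\frac1{2j}\operatorname{tr}N^j$ for $j\neq0$. In particular $\theta_1=0$.

Kosmann-Schwarzbach and Magri [KM2] introduced the higher modular classes $\theta_k=[\pi\,dh_k]\in H^1_{\pi_k}(M)$; see also [K, §8.3]. Caseiro [C] extended the theorem to Lie algebroids, again for invertible $N$. She also noted that one may shift $N$ by a constant, but this changes $\pi_1$. Rodríguez [R] proved, under certain conditions, that $\theta_1$ is Morita invariant.

To my knowledge, invertibility has remained the only general spectral criterion. In the converse direction I know only of examples, such as the harmonic oscillator in [DF].

### New results

**Definition.** The tensor $N$ is *essentially invertible* if $\chi=AB$, where $A,B\in C^\infty(M)[t]$ are monic, the coefficients of $A$ are Casimir functions of $\pi$, and the function $B(0)$ has no zeros.

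Let $m(x)\ge 0$ be the algebraic multiplicity of $0$ as an eigenvalue of $N_x$. If $m$ is constant, then $N$ is essentially invertible, with $A=t^m$. If $\pi$ is symplectic, Casimirs are constant, so essential invertibility is equivalent to the constancy of $m$.

A *two-sided hierarchy* is an extension of $(h_j)_{j\ge1}$ to smooth functions $(h_j)_{j\in\mathbb Z}$ satisfying (2). It gives vector fields $X_{i+j}=\pi_i\,dh_j$ for $i\ge0$ and $j\in\mathbb Z$. These commute, because by (2) the bracket $\{h_i,h_j\}$ depends only on $i+j$ and is therefore zero.

The *depth* of $(M,\pi,N)$ is the supremum of the integers $k\ge0$ for which there are smooth functions $h_0,\dots,h_{1-k}$ such that (2) holds for all $j\ge1-k$. Thus $\theta_1=0$ if and only if the depth is positive. In that case every $\theta_k$ vanishes, since $\pi\,dh_k=\pi_k\,dh_0$.

**Theorem A.** *On any smooth PN manifold with $N$ essentially invertible, the Taylor expansion*
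$$-\tfrac12\log|B(t)|=\sum_{j\ge0}h_{-j}\,t^j$$
*defines a two-sided hierarchy.*

For $A=1$ these are the Hamiltonians of [DF]. Theorem A is elementary. The main result is its converse.

**Theorem B.** *Let $(M,\pi,N)$ be a PN manifold. Assume that $\pi$ is symplectic, or that $M,\pi,N$ are real-analytic. The following are equivalent:*

1. *$N$ is essentially invertible.*
2. *A two-sided hierarchy exists.*
3. *The depth is infinite.*

*If $M$ is compact, they are also equivalent to each of the following:*

4. *$X_N$ is bi-Hamiltonian, that is, $\theta_1=0$.*
5. *$\theta_k=0$ for some $k\ge1$.*

Nothing is assumed about the Jordan type of $N$. In the analytic case $\pi$ may have arbitrary singularities, and the Hamiltonians need only be smooth.

The symplectic case follows from a statement valid for all smooth PN manifolds.

**Theorem C.** *Let $L$ be a symplectic leaf of $\pi$ of dimension $2n>0$. Let $2r$ be the minimum over $L$ of the algebraic multiplicity of $0$ for $N|_{TL}$. Then $m$ is constant on $L$ in each of the following cases:*

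*(a) the depth is at least $\min(r+1,n)$;*

*(b) $L$ is compact and $\theta_k=0$ for some $k\geq1$.*

So on a symplectic $2n$-manifold the depth lies in $\{0,1,\dots,n-1,\infty\}$, and on a compact one it is $0$ or $\infty$.

**Corollary D.** *Let $M$ be compact.*

*(a) Let $\pi$ be symplectic and let $\pi_1$ be a compatible Poisson structure. Let $\lambda_1\le\dots\le\lambda_s$ be the real eigenvalues of $\pi_1\pi^{-1}$, listed with multiplicity, as functions on $M$. For $c\in\mathbb R$, the structure $\pi_1-c\pi$ is unimodular if and only if $c$ is not a value of any nonconstant $\lambda_i$.*

*(b) Let $N$ be a real-analytic Nijenhuis tensor on $M$. The Lie algebroid defined by $N$ is unimodular if and only if $m$ is constant.*

Section 6 shows that Theorems B and C are sharp. Each depth $0,\dots,n-1$ occurs in dimension $2n$. Without compactness, no local condition decides whether $\theta_1=0$. For smooth structures that are neither symplectic nor analytic, both $2\Rightarrow1$ and $4\Rightarrow3$ fail, even on the $2$-torus.

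## 2. Preliminaries and proof of Theorem A

We use three facts about a Nijenhuis tensor $N$, all proved by Bolsinov, Konyaev and Matveev [BKM].

**Determinant identity** [BKM, §2]. As polynomials in $t$,
$$(N^*-t)\,d\chi(t)=\chi(t)\,d\tau.\tag{3}$$
In particular $N^*d\log|\det N|=d\tau$ where $N$ is invertible. The use of this identity here was suggested by Magri, as noted in [DF].

**Splitting theorem** [BKM, §3]. Suppose that $\chi$ at a point $x$ is a product of two coprime monic real polynomials. Then there are coordinates $(y,z)$ near $x$ in which $N=N'(y)\oplus N''(z)$. Here $N'$ and $N''$ are Nijenhuis tensors whose characteristic polynomials at $x$ are the two factors.

**Non-real eigenvalues** [BKM, §6]. On a compact manifold, a non-real eigenvalue of $N$ at one point is an eigenvalue at every point, with the same algebraic multiplicity. In particular the number $s$ in Corollary D is constant.

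*Proof of Theorem A.* Apply $\pi$ to (3). Since $\pi\,d\chi=A\,\pi\,dB$ and $A$ is monic, we may cancel $A$ to get
$$(N-t)\,\pi\,dB(t)=B(t)\,\pi\,d\tau .$$
The polynomial $B(t)$ is invertible in $C^\infty(M)[[t]]$. Hence
$$(N-t)\sum_{j\ge0}\pi\,dh_{-j}\,t^j=\pi\,dh_1.$$
Comparing coefficients gives (2) for all $j\le0$. ∎

On a PN manifold $N$ preserves $\operatorname{im}\pi$ and $N^*$ preserves $\ker\pi$. So at each point
$$\chi(t)=\nu(t)\det(t-N|_{\operatorname{im}\pi}),\qquad \nu(t):=\det(t-N^*|_{\ker\pi}).$$

**Lemma 1.** *The polynomial $\nu$ is constant along each symplectic leaf.*

*Proof.* Let $X=\pi\,df$, and evaluate (1) with $\alpha=df$ at a point where $\pi\beta=0$. At that point also $\pi N^*\beta=N\pi\beta=0$, so (1) reads
$$\mathcal L_{NX}\beta=\mathcal L_{NX}\beta+\mathcal L_X(N^*\beta)-N^*\mathcal L_X\beta .$$
Thus $(\mathcal L_XN)^*$ vanishes on $\ker\pi$. Equivalently, $\mathcal L_XN$ takes values in $\operatorname{im}\pi$.

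The flow $\phi_s$ of $X$ preserves $\operatorname{im}\pi$, so $\phi_s^*N-N$ also takes values in $\operatorname{im}\pi$. The operators induced by $N$ on $TM/\operatorname{im}\pi$ at $x$ and at $\phi_s(x)$ are therefore conjugate. Any two points of a leaf are joined by a composition of such flows. ∎

## 3. Proof of Theorem C

Let $\omega$ be the symplectic form of $L$ and put $R=N|_{TL}$. Then $R$ is a Nijenhuis tensor on $L$, and $\omega(Rv,v')=\omega(v,Rv')$. At each point,
$$TL=E_0\oplus E_1,\qquad E_0=\ker R^{2n},\quad E_1=\operatorname{im}R^{2n}.$$
The summands are $\omega$-orthogonal, hence symplectic. In particular $r$ is an integer.

By Lemma 1, both $m-\dim E_0$ and $\tau-\operatorname{tr}R$ are constant on $L$. So we must show that $\dim E_0$ is constant. This is clear if $r=n$, so assume $r<n$.

Write $\det(t-R)=t^{2r}D(t)$, and put
$$\sigma=D(0),\qquad U=\{\sigma\ne0\},\qquad u=\log|\sigma|\in C^\infty(U).$$
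The set $U$ is open and nonempty. We must prove that $U=L$.

Near a point of $U$, the splitting theorem gives coordinates $(y,z)$ with $R=R_0(y)\oplus R_1(z)$, where $R_0$ has size $2r$ and $R_1$ is invertible. By minimality of $r$, the block $R_0$ is nilpotent. So $E_0$ is spanned by the $\partial_y$, $E_1$ is spanned by the $\partial_z$, and $u=\log|\det R_1(z)|$. Applying (3) to $R_1$ gives
$$du|_{E_0}=0,\qquad R^*du=d\operatorname{tr}R\qquad\text{on }U.\tag{4}$$

**Case (a).** The depth is at least $r+1$, so $N^{r+1}\pi\,dh=\pi\,d\tau$ for $h=-2h_{-r}$. A covector lies in $\ker\pi$ exactly when it vanishes on $TL$. Restricting to $L$ therefore gives
$$(R^*)^{r+1}dh=d\operatorname{tr}R.$$
Put $\eta=(R^*)^r dh$. This is a smooth $1$-form on all of $L$.

We claim that $R^r=0$ on $E_0$. For $v\in E_0$, self-adjointness gives
$$\omega(R^iv,R^jv)=\omega(v,R^{i+j}v)=\omega(R^{i+j}v,v),$$
so this number is zero. The vectors $R^iv$ thus span an isotropic subspace of $E_0$, of dimension at most $r$. Since $R$ is nilpotent on that subspace, $R^rv=0$.

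It follows that $du-\eta$ vanishes on $E_0$. By (4) we have $R^*(du-\eta)=0$, so it also vanishes on $E_1=RE_1$. Hence $du=\eta$ on $U$.

If $U\neq L$, choose a smooth path $\gamma:[0,1]\to L$ with $\gamma([0,1))\subset U$ and $\gamma(1)\notin U$. Then $u(\gamma(s))\to-\infty$ as $s\to1$, although its derivative $\eta(\dot\gamma)$ is bounded. This is a contradiction.

**Case (b).** Restricting the equation $\theta_k=0$ to $L$ gives $h\in C^\infty(L)$ with
$$(R^*)^k dh=(R^*)^{k-1}d\operatorname{tr}R.$$
Put $w=u-h$ on $U$. By (4), $(R^*)^kdw=0$, so $dw$ vanishes on $E_1$. Thus in the coordinates above $u=u(z)$ and $w=w(y)$.

On $U$ write $\omega=\omega_0+\omega_1$ according to the orthogonal splitting $E_0\oplus E_1$. The mixed components of $d\omega=0$ show that the coefficients of $\omega_0$ depend only on $y$, and those of $\omega_1$ only on $z$. (So $(\omega_0,\omega_1)$ is a symplectic pair in the sense of Bande and Kotschick [BK].)

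Suppose $U\ne L$. Then $U$ has a boundary point, so $u$ is unbounded below. Let $C=\max|h|$, and choose points $x_1,x_2,\ldots\in U$ with
$$|u(x_i)-u(x_j)|>2C+2\qquad(i\ne j).$$
Fix a smooth function $\varphi\ge0$ supported in $[-1,1]$, with $\varphi(0)=1$. Define
$$\alpha_i=\varphi\big(u-u(x_i)\big)\,\omega_1^{\,n-r},\qquad \beta_j=\varphi\big(w-w(x_j)\big)\,\omega_0^{\,r}.$$

Locally $\alpha_i$ is a form of top degree in the variables $z$ alone, and $\beta_j$ is one in the variables $y$ alone. So both are closed. Since $|u-w|\le C$, each is supported in a set $\{|\sigma|\ge\epsilon\}$ with $\epsilon>0$, which is a compact subset of $U$. They therefore extend by zero to closed forms on $L$.

If $\alpha_i\wedge\beta_j$ is nonzero at some point, then at that point
$$|u(x_i)-u(x_j)|\le|u(x_i)-u|+|u-w|+|w-w(x_j)|+|w(x_j)-u(x_j)|\le2C+2,$$
so $i=j$. On the other hand, $\alpha_i\wedge\beta_i$ is a nonnegative multiple of $\omega^n$ and is nonzero at $x_i$.

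The infinite matrix $\big(\int_L\alpha_i\wedge\beta_j\big)$ is thus diagonal with positive diagonal entries. By Stokes' theorem the classes $[\alpha_i]\in H^{2n-2r}_{\rm dR}(L)$ are linearly independent. This is impossible, because $L$ is compact. ∎

## 4. Real-analytic structures

### 4.1 The canonical factorization

Let $(M,\pi,N)$ be real-analytic. Let $\mathcal O$ be the ring of analytic functions on $M$ and $\mathcal O_x$ the ring of analytic germs at $x$. Their fraction fields satisfy $F\subset F_x$.

Each $\mathcal O_x$ is a unique factorization domain. So a monic divisor in $F_x[t]$ of a monic polynomial in $\mathcal O_x[t]$ lies in $\mathcal O_x[t]$. Applying this at every $x$ shows that the monic irreducible factors of $\chi$ in $F[t]$ lie in $\mathcal O[t]$.

Let $A$ be the product, with multiplicities, of those factors whose coefficients are Casimirs, and put $B=\chi/A$. Then $B$ is coprime to $tA$ in $F[t]$. In terms of the resultant,
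$$B(0)\operatorname{Res}(A,B)\not\equiv0.\tag{5}$$

Let $P$ be a monic irreducible factor of $B$, so that $\pi\,dP\ne0$. By Grauert's theorem [G], $M$ embeds analytically in a Euclidean space. Hence there is $g\in\mathcal O$ with $\{g,P\}\ne0$, where the bracket acts on coefficients. Since $\deg\{g,P\}<\deg P$,
$$P\text{ and }\{g,P\}\text{ are coprime in }F[t],\text{ hence in every }F_x[t].\tag{6}$$

**Lemma 2.** *(a) $A(N^*)\xi=0$ for every smooth $1$-form $\xi$ with $\pi\xi=0$.*

*(b) If the depth is infinite, then $B(0)$ has no zeros.*

*Proof.* (a) The points where $\pi$ has maximal rank are dense, so it suffices to work at such a point $x$. There $\nu\in\mathcal O_x[t]$ divides $\chi$, and its coefficients are Casimirs by Lemma 1.

Suppose that a monic irreducible $T\in F_x[t]$ divides both $\nu$ and a factor $P$ of $B$, and take $g$ as in (6). Write $\nu=T^eQ$ with $T\nmid Q$. From
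$$0=\{g,\nu\}=eT^{e-1}\{g,T\}Q+T^e\{g,Q\}$$
we get $T\mid\{g,T\}$. Comparing degrees gives $\{g,T\}=0$. Then $T$ divides $\{g,P\}$, contradicting (6).

So $\nu$ is coprime to $B$, and hence divides $A$. By the Cayley–Hamilton theorem, $A(N^*)$ vanishes on $\ker\pi_x$.

(b) Fix $x$ and write $m=m(x)$. By Hensel's lemma, $\chi=\chi_0\chi_1$ with monic factors in $\mathcal O_x[t]$ such that, at the point $x$, $\chi_0=t^m$ and $\chi_1(0)\ne0$.

The tensor $S=N^m-\chi_0(N)$ vanishes at $x$ and commutes with $N$. By Cayley–Hamilton, $N^m\chi_1(N)=S\chi_1(N)$.

Put $X=\pi\,d\tau$. Since the depth is infinite, for every $j$ there is a smooth vector field $Y_j$ with $X=N^{mj}Y_j$. Therefore
$$\chi_1(N)X=S^j\chi_1(N)Y_j$$
vanishes at $x$ to order at least $j$, for every $j$. The left side is analytic, so $\chi_1(N)X=0$ near $x$. (This is the mechanism of Krull's intersection theorem.)

By (3), $(N-t)\,\pi\,d\chi(t)=\chi(t)X$. The operator $N-t$ is injective on vector fields polynomial in $t$, so $\chi_1(N)\,\pi\,d\chi(t)=0$. Write $\chi_1(t)-\chi_1(N)=G(t)(N-t)$, where $G$ is a polynomial in $t$ and $N$ over $\mathcal O_x$. Then
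$$\chi_1(t)\,\pi\,d\chi(t)=\chi(t)\,G(t)X .$$
Hence $\chi$ divides $\chi_1\{g,\chi\}$ for every $g\in\mathcal O$.

Take $P$ and $g$ as in (6), and write $\chi=P^eQ$ with $Q$ coprime to $P$. Then
$$\{g,\chi\}=P^{e-1}\big(e\{g,P\}Q+P\{g,Q\}\big),$$
and the last factor is coprime to $P$. So $P$ divides $\chi_1$ in $F_x[t]$, and hence in $\mathcal O_x[t]$. Thus $P(0)$ is nonzero at $x$. This holds for every irreducible factor of $B$. ∎

### 4.2 Compact analytic manifolds

The next statement involves no Poisson structure.

**Proposition 3.** *Let $N$ be an analytic Nijenhuis tensor on a compact analytic manifold $M$. Let $\chi=AB$ be any factorization into monic polynomials with analytic coefficients that satisfies (5). Suppose that*
$$A(N^*)(N^*)^{k-1}\big(N^*dh-d\tau\big)=0\tag{7}$$
*for some $k\ge1$ and $h\in C^\infty(M)$. Then $B(0)$ has no zeros.*

*Proof.* Put $\sigma=B(0)$ and $f=\sigma e^{-h}$. Write $A_x,B_x$ for the polynomials at a point $x$. We shall show that a small root of $B$ can be moved arbitrarily close to $0$ while $f$ stays fixed. This forces $h$ to be unbounded.

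**Step 1: a finite exceptional set.** For $0\le p\le\deg A$ and $0\le q\le\deg B$ with $p+q\ge1$, let
$$Z_{p,q}=\{(a,x)\in\mathbb R\times M:\ (t-a)^p\mid A_x,\ \ (t-a)^q\mid B_x\}.$$
After an analytic embedding of $M$, this is a compact analytic subset of a Euclidean space. It is therefore definable in the o-minimal structure $\mathbb R_{\rm an}$, and so is a finite union of cells [DM, §4]. On each cell the first coordinate $a$ is either constant or an open map to $\mathbb R$.

Let $K$ be the finite set consisting of $0$ and all these constants, for all $p,q$. Then:

> (∗) If $(a,x)\in Z_{p,q}$ and $a\notin K$, every neighbourhood of $(a,x)$ in $Z_{p,q}$ projects onto a neighbourhood of $a$ in $\mathbb R$.

**Step 2: moving one eigenvalue.** Let $a$ be a real eigenvalue of $N_x$, and write
$$A_x=(t-a)^p\tilde A,\qquad B_x=(t-a)^q\tilde B,\qquad \tilde A(a)\tilde B(a)\ne0 .$$
Let $I\ni a$ be an open interval containing no point of $K$ and no root of $\tilde A\tilde B$.

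*Claim. For every $b\in I$ there is $y\in M$ with*
$$A_y=(t-b)^p\tilde A,\qquad B_y=(t-b)^q\tilde B,$$
*and, if $p=0$, also $f(y)=f(x)$.*

The set of $b\in I$ for which such a $y$ exists contains $a$. It is closed in $I$ because $M$ is compact. We show that it is open.

Let $b$ belong to this set, with corresponding point $y$. The splitting theorem gives a neighbourhood $V'\times V''$ of $y=(y',y'')$, with connected factors, on which $N=N'(z')\oplus N''(z'')$ and $N'(y')$ has characteristic polynomial $(t-b)^{p+q}$. After shrinking, the spectrum of $N'$ lies in an open disc $\Delta\not\ni0$ centred at $b$, and the spectrum of $N''$ lies outside $\overline\Delta$.

Factor $A=A'A''$ and $B=B'B''$ into monic polynomials, according to whether the roots lie inside or outside $\Delta$. These factors depend continuously on the point, and $\deg A'=p$, $\deg B'=q$. For fixed $z'$, the factors $A'$ and $B'$ range over the finitely many monic divisors of $\det(t-N'(z'))$. So they do not depend on $z''$. Likewise $A''$ and $B''$ do not depend on $z'$.

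By (∗), for each $c$ near $b$ there is $(z',z'')\in V'\times V''$ with $(c,(z',z''))\in Z_{p,q}$. Then $A'=(t-c)^p$ and $B'=(t-c)^q$ at $z'$. So at the point $(z',y'')$ we have
$$A=(t-c)^p\tilde A,\qquad B=(t-c)^q\tilde B .$$

Now suppose $p=0$. Then $N'$ and $A(N')$ are invertible. On the slice $V'\times\{y''\}$, equations (7) and (3) give
$$(N')^*dh=d\operatorname{tr}N'=(N')^*\,d\log|\det N'| .$$
So $h-\log|\det N'|$ is constant on the slice. There also $\sigma=\det(-N')\,\tilde B(0)$. Hence $f$ is constant on the slice, and $f(z',y'')=f(y)=f(x)$. This proves openness, and with it the claim.

**Step 3: conclusion.** Suppose that $\sigma$ vanishes somewhere. The non-real eigenvalues of $N$ are constant. So we may choose $\delta>0$ such that the disc $|t|<\delta$ contains no non-real eigenvalue of $N$ and no point of $K\setminus\{0\}$.

By (5) and analyticity, the set where $\sigma\operatorname{Res}(A,B)\neq0$ is dense. Take a point $x$ of this set close to a zero of $\sigma$. Then $B_x$ has a root $a$ with $0<|a|<\delta$, of some multiplicity $q\geq 1$. This root is real, and $A_x(a)\ne0$. We assume $a>0$; the other case is symmetric.

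Let $a_1<\dots<a_l=a$ be the distinct eigenvalues of $N_x$ in $(0,a]$, and fix $\epsilon\in(0,1)$. Use Step 2 to move $a_1$ to $\epsilon a_1$, then $a_2$ to $\epsilon a_2$, and so on up to $a_{l-1}$. Each move is allowed, because at that stage $[\epsilon a_i,a_i]$ contains no other eigenvalue and no point of $K$.

We reach a point $y$ with $\sigma(y)\ne0$ and $A_y(a)\ne0$, at which $a$ is still a root of $B$ of multiplicity $q$. Now move $a$ to $\epsilon a$, using the case $p=0$ of Step 2. This gives a point $z$ with
$$f(z)=f(y)\neq0,\qquad \sigma(z)=\epsilon^q\sigma(y).$$
Therefore $h(z)-h(y)=q\log\epsilon$. Since $\epsilon$ is arbitrary, $h$ is unbounded. This contradicts the compactness of $M$. ∎

## 5. Proofs of Theorem B and Corollary D

*Proof of Theorem B.* Theorem A gives $1\Rightarrow2$. The implications $2\Rightarrow3\Rightarrow4\Rightarrow5$ hold by definition.

If $\pi$ is symplectic, apply Theorem C with $L=M$. Part (a) gives $3\Rightarrow1$, and part (b) gives $5\Rightarrow1$ for compact $M$.

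In the analytic case take the factorization $\chi=AB$ of §4.1. Lemma 2(b) gives $3\Rightarrow1$. Suppose that $M$ is compact and $\theta_k=0$. Then there is a smooth function $h$ with $N^k\pi\,dh=N^{k-1}\pi\,d\tau$. So $\pi$ annihilates the form $(N^*)^{k-1}(N^*dh-d\tau)$, and Lemma 2(a) gives (7). By Proposition 3, $B(0)$ has no zeros. This proves $5\Rightarrow1$. ∎

*Proof of Corollary D.* (a) Put $N=\pi_1\pi^{-1}$. The pair $(\pi,N-c)$ is a PN structure. Computed with the Liouville volume, its modular vector field is that of $\pi_1-c\pi$.

By Theorem B, $\pi_1-c\pi$ is unimodular exactly when $\sum_i\mathbf 1_{\{\lambda_i=c\}}$ is constant on $M$. The $\lambda_i$ are continuous, so each summand is upper semicontinuous. If the sum is constant, each summand is also lower semicontinuous, hence constant. So the condition says that each $\lambda_i$ is either identically $c$ or never equal to $c$.

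(b) The modular class of this algebroid is represented by $d\tau$ [DF]. It vanishes exactly when $d\tau=N^*dh$ for some smooth $h$. Put $A=t^{\min m}$ and $B=\chi/A$, so that (5) holds.

If $h$ exists, Proposition 3 shows that $B(0)$ has no zeros, so $m$ is constant. Conversely, if $m$ is constant, divide (3) by $t^m$ and set $t=0$. This shows that $h=\log|B(0)|$ is a solution. ∎

## 6. Sharpness

**Example 1: every depth below $n$ occurs.** Fix $0\le k\le n-1$. On $\mathbb R^{2n}$, with coordinates $x_j,p_j$ for $0\le j<n$, put
$$\pi=\sum_j\partial_{x_j}\wedge\partial_{p_j},\qquad
\pi_1=x_0\,\partial_{x_0}\wedge\partial_{p_0}+\sum_{j=1}^k\partial_{x_j}\wedge\partial_{p_{j-1}}+\sum_{j>k}\partial_{x_j}\wedge\partial_{p_j}.$$
We have $\pi_1-c\pi=x_0\,\partial_{x_0}\wedge\partial_{p_0}+C$, where $C$ is a constant bivector with $C\,dx_0=-c\,\partial_{p_0}$. The Schouten square of $\pi_1-c\pi$ is a multiple of $(C\,dx_0)\wedge\partial_{x_0}\wedge\partial_{p_0}=0$. So $N=\pi_1\pi^{-1}$ defines a PN structure. It satisfies
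$$\chi(t)=t^{2k}(t-x_0)^2(t-1)^{2(n-k-1)},\qquad \pi_1\,dx_j=\pi\,dx_{j-1}\quad(1\le j\le k).$$

Since $dh_1=-dx_0$, the functions $h_{1-j}=-x_j$ for $1\le j\le k$ show that the depth is at least $k$. Here $r=k$ and $m$ is not constant, so by Theorem C(a) the depth is exactly $k$. Both bounds $r+1$ and $n$ in Theorem C(a) are therefore optimal.

**Example 2: compactness is needed.** Take $n=2$ and $k=1$ in Example 1. Then
$$\pi_1=v\wedge\partial_{p_0},\qquad v=x_0\partial_{x_0}+\partial_{x_1}.$$
This structure is symplectic and analytic, and $\theta_1=0$, yet $N$ is not essentially invertible.

Now pass to the quotient by $x_1\mapsto x_1+1$. The equation $\pi_1dh_0=\pi\,dh_1$ forces $v(h_0)=-1$. This is impossible on the closed orbits of $v$ in $\{x_0=0\}$. So $\theta_1\ne0$ on the quotient, although it is locally isomorphic to the original structure. Hence no local condition, and in particular no condition on the spectrum, characterizes $\theta_1=0$ on noncompact manifolds.

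**Example 3: "symplectic or analytic" is needed.** On the torus $(\mathbb R/\mathbb Z)^2$ take
$$\pi=g(x)\,\partial_x\wedge\partial_y,\qquad N=\lambda(x)\,\mathrm{Id}.$$
This is a PN structure for all smooth $g$ and $\lambda$. Indeed, $N$ has zero torsion. Condition (1) holds where $g\neq0$, since any two bivectors on a surface are compatible Poisson structures. It holds trivially in the interior of $\{g=0\}$, and hence everywhere by continuity.

For $j\ge1$ put $I_j=[4^{-j},2\cdot4^{-j}]$ and $\epsilon_j=e^{-j^2}$. Choose $g$ to be nonzero exactly on the interiors of the $I_j$. Let $\varphi$ be a smooth function equal to $1$ on $[1,2]$ and supported in $(3/4,3)$.

Suppose that $F_j\in C^\infty[0,1]$ satisfy $\|F_j\|_{C^l}=O(\epsilon_j^{1/2})$ for each fixed $l$. Then $\sum_j\varphi(4^jx)F_j(x)$ converges in every $C^l$ norm, and its terms have disjoint supports. It defines a smooth function on the circle that equals $F_j$ on $I_j$ and vanishes at $0$.

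Choose exponents $c_j\ge1$, put $\delta_j=\epsilon_j^{c_j}$, and construct $\lambda$ in this way from $F_j=\epsilon_j+\delta_jx$. Then $N$ is not essentially invertible. Indeed, $\chi=(t-\lambda)^2$ and $\lambda$ is not a Casimir, which forces $A=1$, while $B(0)=\lambda^2$ vanishes at $x=0$.

Here $h_1=-\lambda$, and the backward Lenard relations say precisely that
$$dh_{1-i}=-\delta_j(\epsilon_j+\delta_jx)^{-i}\,dx\qquad\text{on }I_j\times\mathbb R/\mathbb Z,\text{ for all }j .$$
Fix $i$. On $[0,1]$ the coefficient on the right is comparable in absolute value to $\epsilon_j^{c_j-i}$, and each of its derivatives is $O(\epsilon_j^{c_j-i})$.

If $c_j-i\ge\frac12$ for all large $j$, the construction above, applied to the primitives vanishing at $0$, gives a smooth $h_{1-i}$. If $c_j-i\le-\frac12$ for all $j$, then $dh_{1-i}$ would be unbounded, so no smooth solution exists.

Taking $c_j=k+\frac12$ gives a compact PN manifold of depth exactly $k$, for any $k\ge1$. So $4\Rightarrow3$ fails. Taking $c_j=j$ gives a two-sided hierarchy, so $2\Rightarrow1$ fails.

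## References

[BK] G. Bande, D. Kotschick, *The geometry of symplectic pairs*, Trans. Amer. Math. Soc. 358 (2006), 1643–1655.

[BKM] A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, *Nijenhuis geometry*, Adv. Math. 394 (2022), 108001; arXiv:1903.04603.

[C] R. Caseiro, *Modular classes of Poisson–Nijenhuis Lie algebroids*, Lett. Math. Phys. 80 (2007), 223–238; arXiv:math/0701476.

[DF] P. A. Damianou, R. L. Fernandes, *Integrable hierarchies and the modular class*, Ann. Inst. Fourier 58 (2008), 107–137; arXiv:math/0607784.

[DM] L. van den Dries, C. Miller, *Geometric categories and o-minimal structures*, Duke Math. J. 84 (1996), 497–540.

[G] H. Grauert, *On Levi's problem and the imbedding of real-analytic manifolds*, Ann. of Math. 68 (1958), 460–472.

[K] Y. Kosmann-Schwarzbach, *Poisson manifolds, Lie algebroids, modular classes: a survey*, SIGMA 4 (2008), 005.

[KM1] Y. Kosmann-Schwarzbach, F. Magri, *Poisson–Nijenhuis structures*, Ann. Inst. H. Poincaré Phys. Théor. 53 (1990), 35–81.

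[KM2] Y. Kosmann-Schwarzbach, F. Magri, *On the modular classes of Poisson–Nijenhuis manifolds*, arXiv:math/0611202.

[R] A. I. Rodríguez, *Morita equivalence of Nijenhuis structures*, arXiv:2602.20414.
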